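# A short proof of Lei's theorem on theta lifts between covers of orthogonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei proved that a nonzero Fourier coefficient of the Bump–Friedberg–Ginzburg lift of a cuspidal representation forces a corresponding coefficient of the representation itself to be nonzero. We prove this with one Fourier expansion and no induction. The only vanishing property of the theta representation that we use is the one for the orbit $(3,1,\dots,1)$. The same method gives the converse, which Lei conjectured, and the $p$-adic analogue.

## 1. Introduction

Let $F$ be a number field containing the fourth roots of unity, $\mathbb A$ its ring of adeles, and $\psi$ a nontrivial character of $F\backslash\mathbb A$. Write $[X]=X(F)\backslash X(\mathbb A)$. Fix $k\ge1$ and a partition $\mathcal O$ of $2k+1$ into $l$ odd parts, with repetitions allowed:

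$$\mathcal O=(2n_1+1,\dots,2n_l+1),\qquad \mathcal O'=(2n_1+3,\dots,2n_l+3,1).$$

Let $V$ and $W$ be split quadratic spaces of dimensions $2k+1$ and $2k+2l+2$, and put $E=W\perp V$.

**The lift.** Let $\Theta$ be the small automorphic representation of the cover $\widetilde{SO}(E)(\mathbb A)$ constructed in [BFG1]. We take smooth vectors, so $\Theta$ is stable under right translation $\rho$. The preimages of $SO(V)$ and $SO(W)$ in the cover commute. We identify unipotent subgroups with their canonical lifts, which are compatible with inclusion and conjugation.

Let $\pi$ be an irreducible genuine cuspidal automorphic representation of $\widetilde{SO}(V)(\mathbb A)$. Its lift $\Theta(\pi)$, defined in [BFG2], is spanned by the functions

$$f(h)=\int_{[SO(V)]}\varphi(g)\,\overline{\theta(hg)}\,dg\qquad(\varphi\in\pi,\ \theta\in\Theta)$$

on $\widetilde{SO}(W)(\mathbb A)$.

**Fourier coefficients.** The one-parameter tori attached to $\mathcal O$ and $\mathcal O'$ give gradings $V=\bigoplus V_j$ and $W=\bigoplus W_j$, where $t$ acts in degree $j$ by $t^{2j}$. Degrees $i$ and $j$ are orthogonal unless $i+j=0$. We write $x_j$ for the degree $j$ component of a vector $x$. We have $\dim W_0=l+1$ and

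$$\dim W_{j+1}=\dim V_j=\#\{i:n_i\ge j\}\qquad(j\ge0).\tag{1}$$

The unipotent group attached to $\mathcal O$ is

$$U=\{u\in SO(V):(u-1)V_j\subset V_{>j}\text{ for all }j\},$$

and $U'\subset SO(W)$ is defined in the same way. The characters of $[U']$ correspond to linear maps $A:W_{>0}\to W_{\ge0}$ of degree $-1$, by

$$\psi_A(u)=\psi\Big(\sum_{j\ge1}\operatorname{tr}\big(u_{j,j-1}A|_{W_j}\big)\Big).$$

Here $u_{j,j-1}:W_{j-1}\to W_j$ is the indicated block of $u$.

We call $A$ *generic* if it lies in the open orbit of the Levi subgroup. By Witt's theorem, this means that $A^j$ embeds $W_j$ as a nondegenerate subspace of $W_0$ for every $j\ge1$. In particular,

$$A\text{ is injective and }AW_1\text{ is nondegenerate.}\tag{2}$$

The same definitions apply to maps $B:V_{>0}\to V_{\ge0}$ of degree $-1$. The Fourier coefficients attached to $\mathcal O'$ and $\mathcal O$ are

$$f_A(h)=\int_{[U']}f(uh)\psi_A(u)\,du,\qquad \varphi_B(g)=\int_{[U]}\varphi(ug)\psi_B(u)\,du,$$

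with $A$ and $B$ generic.

**Theorem 1** (Lei [L, Theorems 1.2 and 5.1]). *If $f_A\ne0$ for some $f\in\Theta(\pi)$ and some generic $A$, then $\varphi_B\ne0$ for some $\varphi\in\pi$ and some generic $B$.*

**Previous work.** The case $l=1$ is due to Bump, Friedberg and Ginzburg [BFG2]. In general I know only Lei's proof. It expands $\theta$ one layer of $U'$ at a time, with an explicit Weyl conjugation at each layer. These steps rest on an invariance property [L, Proposition 4.5], proved by a second iterated expansion. That expansion uses the constant terms of $\Theta$, Cai's vanishing theorem for theta representations of covers of $GL_n$ [C], and the vanishing of coefficients of $\Theta$ for several families of orbits.

**What is new.** Our proof (Sections 2–4) removes both iterations, the Weyl elements, the constant terms and the theory on $GL_n$. It uses no result proved in [L]. The new ingredient is Lemma 1, which derives all the invariance we need from a single orthogonality relation attached to an isotropic plane. After that, the computation follows the pattern familiar from the Weil representation; compare Gomez–Zhu [GZ] and Wang [W].

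Section 5 proves the converse of Theorem 1, which to my knowledge is new. Section 6 proves the $p$-adic analogue. Neither is needed for Theorem 1.

## 2. The invariance lemma

For $a,b\in E$ define $(a\wedge b)x=\langle b,x\rangle a-\langle a,x\rangle b$. If $a$ is isotropic and $b\perp a$, put $e(a,b)=\exp(a\wedge b)$. This element is additive in $b$, and

$$e(a,b)x=x+\langle b,x\rangle a\qquad\text{for }x\perp a.$$

If $b$ is also isotropic, then $e(a,b)=e(b,-a)$.

For a totally isotropic subspace $L$, let $R_L=\exp(L\wedge L^\perp)$ be the unipotent radical of its stabilizer. Its commutator subgroup is $\exp(L\wedge L)$. Its characters are given by

$$\chi_\xi(e(a,b))=\psi(\langle\xi a,b\rangle)\qquad(a\in L,\ b\in L^\perp),$$

where $\xi:L\to L^\perp$ is linear and matters only modulo $L$.

Choose a Witt decomposition $E=L\oplus E_0\oplus L^*$, so that we may take $\xi:L\to E_0$. Suppose that $\xi(L)$ is totally isotropic. Let $a\in L$ and $b\in E_0$ satisfy $\langle\xi a,b\rangle=0$. Define $b^*\in L^*$ by $\langle x,b^*\rangle=\langle\xi x,b\rangle$ for $x\in L$, and put

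$$d_\xi(a,b)=e(a,b^*)\,e(\xi a,b)\in GL(L)\times SO(E_0).$$

The first factor is the transvection $x\mapsto x+\langle\xi x,b\rangle a$ of $L$. The two factors commute, so $d_\xi(a,b)$ is additive in $b$.

Fix a finite place $v$ of odd residue characteristic. For the rest of this section, work over $F_v$. Write $\Theta_\xi$ for the $(R_L,\chi_\xi)$-coinvariants of $\Theta$. Our input is the basic smallness property of $\Theta$:

> **(S)** If $L=F_va$ is a line and $\langle\xi a,\xi a\rangle\ne0$, then $\Theta_\xi=0$.

For the local theta representation this is the vanishing for the orbit $(3,1,\dots,1)$, due to Bump, Friedberg and Ginzburg [BFG1, BFG2]; see also [K, Theorem 1]. It holds for $\Theta$ because $\Theta$ restricts at $v$ to a direct sum of copies of the local representation.

We also use a standard consequence of the Fourier transform and [BZ, 1.14]:

> **(∗)** A smooth representation of a finite-dimensional $F_v$-vector space embeds in the product of its twisted coinvariant spaces.

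**Lemma 1.** *Suppose that $\Theta_\xi\neq0$.*

*(a) The space $\xi(L)$ is totally isotropic.*

*(b) If $E_0$ has Witt index at least $2$, then the projection $\Theta\to\Theta_\xi$ is invariant under every $d_\xi(a,b)$.*

*Proof.* (a) Let $0\ne a\in L$. The $\chi_\xi$-coinvariants of $\Theta$ for the subgroup $e(a,L^\perp)$ are nonzero, and the abelian group $e(a,a^\perp)$ acts on them. By (∗), they have nonzero coinvariants for some character $e(a,y)\mapsto\psi(\langle c,y\rangle)$. This character agrees with $\chi_\xi$ for $y\in L^\perp$, so $c-\xi a\in L$. Hence $\langle\xi a,\xi a\rangle=\langle c,c\rangle=0$ by (S). Now polarize.

(b) Since $\xi a$ is isotropic, the hypothesis on $E_0$ implies that $E_0\cap(\xi a)^\perp$ is spanned by isotropic vectors. By additivity we may assume that $b$ is isotropic, and that $a,b\ne0$. Then $P=\operatorname{span}(a,b)$ is a totally isotropic plane. Both $b^*$ and $\xi a$ lie in $P^\perp$, so

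$$d:=d_\xi(a,b)=e(a,b^*)\,e(b,-\xi a)\in R_P.$$

Put $C=R_L\cap R_P$. This group contains $[R_P,R_P]=e(a,F_vb)$, on which $\chi_\xi$ is trivial. Therefore $R_P$ acts on the $(C,\chi_\xi)$-coinvariants of $\Theta$ through its abelianization. The projection to $\Theta_\xi$ factors through these coinvariants. By (∗), it suffices to show that $\chi_\eta(d)=1$ whenever $\chi_\eta$ is a character of $R_P$ with $\Theta_\eta\ne0$ and $\chi_\eta|_C=\chi_\xi|_C$.

Put $Q=L+F_vb$, and compare the two characters on $C$.

- On the elements $e(a,y)$ with $y\in Q^\perp$, equality gives $\eta a-\xi a\in Q$.
- On the elements $e(b,x)=e(x,-b)$ with $x\in L$, equality gives $\eta b+b^*\perp L$. This vector is also orthogonal to $b$, so it lies in $Q^\perp$.

Now $\langle\xi a,b^*\rangle=0$ because $E_0\perp L^*$, and $\langle\eta a,\eta b\rangle=0$ by part (a) applied to $P$. Hence

$$0=\langle\eta a-\xi a,\ \eta b+b^*\rangle=\langle\eta a,b^*\rangle-\langle\eta b,\xi a\rangle.$$

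Applying $\psi$ gives $\chi_\eta(d)=1$. ∎

## 3. Linear algebra

Fix a generic $A$, and take

$$L=W_{>0},\qquad E_0=W_0\perp V,\qquad L^*=W_{<0}.$$

The Witt index of $E_0$ is $k+(l+1)/2\ge2$. Put

$$R=R_L,\qquad R'=R\cap SO(W),\qquad N=U'\cap GL(L).$$

Then $U'=N\ltimes R'$ and $R/R'\cong L\otimes V$. The characters of $R$ extending $\psi_A|_{R'}$ are

$$\chi_T:=\chi_{\xi_T},\qquad \xi_Tx=Ax_1+Tx,\qquad T\in\operatorname{Hom}(L,V).$$

The group $H=N\times SO(V)$ permutes them by $(n,g)T=gTn^{-1}$.

Call $T$ *isotropic* if $\xi_T(L)$ is totally isotropic, that is, if

$$\langle Tx,Ty\rangle=-\langle Ax_1,Ay_1\rangle\qquad(x,y\in L).\tag{3}$$

In that case write $d_T$ for $d_{\xi_T}$. Call $T$ *graded* if it maps $W_{j+1}$ isomorphically onto $V_j$ for all $j\ge0$.

**Lemma 2.** *Let $T$ be isotropic.*

*(a) If $T$ is not injective, there is a one-parameter group $d_T(a,tb)$ in $N$ that fixes $T$ and satisfies $\psi_A(d_T(a,tb))=\psi(t)$.*

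*(b) If $T$ is injective, its $H(F)$-orbit contains a graded map.*

*(c) Suppose that $T$ is graded. Then the injective isotropic maps form exactly two $H(F)$-orbits, those of $T$ and $-T$. Both $T$ and $-T$ have stabilizer*

$$S=\{(T^{-1}uT,u):u\in U\},$$

*which is a product of one-parameter groups $d_T(a,tb)$. The map $B=TAT^{-1}$ on $V_{>0}$ is generic, and $\psi_A(T^{-1}uT)=\psi_B(u)$.*

*Proof.* (a) By (2) and (3), $\ker T\subset W_{\ge2}$. Let $j\ge2$ be maximal with $\ker T\subset W_{\ge j}$, and choose $a\in\ker T$ with $a_j\ne0$. Then $\xi_Ta=0$.

Since $Aa_j\neq0$, there is a linear form $\alpha$ on $W_{j-1}$ with $\alpha(Aa_j)=1$. The form $x\mapsto\alpha(x_{j-1})$ on $L$ vanishes on $\ker T$, so it equals $\langle Tx,b\rangle$ for some $b\in V$. Thus $d_T(a,tb)$ is the transvection

$$x\mapsto x+t\,\alpha(x_{j-1})\,a.$$

It lies in $N$ and fixes $T$, and $\psi_A$ takes the value $\psi(t\alpha(Aa_j))=\psi(t)$ on it.

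(b) By (1) and (3), the spaces $TW_{\ge j+1}$, for $j\ge1$, form a totally isotropic flag of the same type as the spaces $V_{\ge j}$. Since $O(V)=\pm SO(V)$, Witt's theorem lets us assume that the two flags coincide. Then (3) gives $TL\subset(V_{\ge1})^\perp=V_{\ge0}$, and equality holds by (1). So $T$ is an isomorphism of filtered spaces. It differs from its associated graded map by an element of $N(F)$.

(c) By (3) and Witt's theorem, every injective isotropic map has the form $\pm gT$ with $g\in SO(V)(F)$.

Suppose that $gT=\pm Tn$ with $(n,g)\in H$. Then $\pm g$ preserves each $V_{\ge j}$ and acts trivially on $V_{\ge j}/V_{>j}$ for $j\ge0$, hence by duality for all $j$. As $\det(-g)=-1$, the sign is $+$ and $g\in U$. Conversely, $T^{-1}uT\in N$ for every $u\in U$. This separates the two orbits and identifies $S$, over $\mathbb A$ as well as over $F$.

The group $U$ is a product of root subgroups $e(Ta,tb)$, with $a\in W_{j+1}$, $b\in V_i$, $j\ge1$ and $i+j\ge1$. For these, $\xi_Ta=Ta$ is orthogonal to $b$ and to $TL$, so

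$$e(Ta,tb)\,Tx=T\big(x+t\langle Tx,b\rangle a\big).$$

The corresponding subgroup of $S$ is therefore $d_T(a,tb)$.

Finally, for $x,y\in W_{j+1}$, equation (3) gives

$$\langle B^jTx,B^jTy\rangle=-\langle A^{j+1}x,A^{j+1}y\rangle.$$

So $B$ is generic. The identity $\psi_A(T^{-1}uT)=\psi_B(u)$ holds block by block. ∎

## 4. Proof of Theorem 1

Translating $f$ amounts to translating $\theta$, so we may assume that $f_A(1)\ne0$. Put

$$\theta_T(x)=\int_{[R]}\theta(rx)\chi_T(r)^{-1}\,dr.$$

Then $\theta_{\gamma^{-1}T}(x)=\theta_T(\gamma x)$ for $\gamma\in H(F)$. Fourier expansion on the compact abelian group $[R/R']$ gives

$$f_A(1)=\int_{[SO(V)]}\int_{[N]}\varphi(g)\,\psi_A(n)\sum_{T\in\operatorname{Hom}(L,V)}\overline{\theta_T(ng)}\ dn\,dg.\tag{4}$$

This converges absolutely. Indeed, for $ng$ in a Siegel set, the function being expanded factors through a fixed real torus, and its derivatives have moderate growth in $g$. Hence $\sum_T|\theta_T(ng)|$ has moderate growth, while $\varphi$ is rapidly decreasing. We may therefore unfold (4) orbit by orbit.

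**Non-isotropic maps.** The functional $\theta\mapsto\theta_T(1)$ factors through the coinvariants $\Theta_{\xi_T}$ at $v$. By Lemma 1(a), $\theta_T=0$ unless $T$ is isotropic.

**Isotropic maps that are not injective.** Let $N_T$ be the stabilizer of such a $T$ in $N$, and put

$$\lambda(\theta)=\int_{[N_T]}\theta_T(n)\psi_A(n)^{-1}\,dn.$$

This functional also factors through $\Theta_{\xi_T}$. By Lemma 1(b), it is invariant under the elements $d_T(a,tb)$, $t\in F_v$, of Lemma 2(a). But a change of variable shows that these elements multiply it by $\psi(t)$. Hence $\lambda=0$. The $N(F)$-orbit of $T$ in (4) unfolds to an integral of values $\overline{\lambda(\rho(ng)\theta)}$, so it contributes nothing.

**Injective isotropic maps.** Such maps must exist, because $f_A(1)\ne0$. By Lemma 2(b) there is a graded one, $T$. Let $S$ and $B$ be as in Lemma 2(c).

For each of the one-parameter groups that make up $S$, consider the continuous function

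$$t\mapsto\theta_T\big(d_T(a,tb)\,x\big)\qquad(t\in\mathbb A).$$

It is invariant under translation by $F$, by automorphy, and under translation by $F_v$, by Lemma 1(b). Since $F+F_v$ is dense in $\mathbb A$, it is constant. Thus $\theta_T$ is left $S(\mathbb A)$-invariant, and the same holds for $\theta_{-T}$.

Unfold the orbits of $\pm T$ in (4), and integrate first over $[S]\cong[U]$. Since $\psi_A(T^{-1}uT)=\psi_B(u)$, we obtain

$$f_A(1)=\sum_{\pm}\int_{S(\mathbb A)\backslash H(\mathbb A)}\varphi_B(g)\,\psi_A(n)\,\overline{\theta_{\pm T}(ng)}\ d(n,g).\tag{5}$$

Hence $\varphi_B\ne0$, and $B$ is generic. This proves Theorem 1. ∎

*Remark.* The derivation of (5) uses only condition (2) on $A$ and the existence of a graded isotropic $T$. In particular, it applies to the explicit character written down in [L, §5], for which $T$ can be taken to be the identity matrix.

## 5. The converse

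**Theorem 2.** *If $\varphi_B\ne0$ for some $\varphi\in\pi$ and some generic $B$, then $f_A\ne0$ for some $f\in\Theta(\pi)$ and some generic $A$. In particular, $\Theta(\pi)\neq0$.*

This is [L, Conjecture 1.1], with "supported" meaning that a coefficient is nonzero, as in [L, §3.3]. For $l=1$ it says that a generic $\pi$ has a nonzero generic lift, as conjectured in [BFG2]. We do not address the maximality of $\mathcal O'$ asked for in [L, Conjecture 4.8].

We need one more published fact. Put $m=\dim L$, so that $\dim E=4m+1$. Then $\Theta$ has a nonzero coefficient for the orbit $(2^{2m},1)$; see [BFG1, Theorem 4.2] and [BFG2, Proposition 2]. Explicitly, there are a maximal totally isotropic $M\subset E$ and a symplectic form $\omega$ on $M$ such that $\Theta$ has a nonzero Fourier coefficient along $\exp(M\wedge M)$ for the character $e(x,y)\mapsto\psi(\omega(x,y))$.

*Proof.* **Choice of $A$.** Choose a graded $T:L\to V_{\ge0}$. The spaces $V_0$ and $W_0$ are split, of dimensions $l$ and $l+1$. So there is a map $\iota:V_0\to W_0$ with $\langle\iota x,\iota y\rangle=-\langle x,y\rangle$. Put $A=\iota T$ on $W_1$ and $A=T^{-1}BT$ on $W_{\ge2}$. Then $A$ is generic, $T$ is isotropic, and (5) holds with the given $B$.

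**Nonvanishing of $\theta_T$.** Conjugating by $SO(E)(F)$, we may assume that $L$ is a Lagrangian subspace of $(M,\omega)$. The coefficient along the smaller group $\exp(L\wedge M)\subset R$ is also nonzero. This group contains $[R,R]$, on which the character is trivial.

Expanding along $R$, we find a nonzero $(R,\chi_\xi)$-coefficient with $\langle\xi x,y\rangle=\omega(x,y)$ for $x\in L$ and $y\in M$. This map $\xi:L\to E_0$ is injective, and its image is totally isotropic by Lemma 1(a). By Witt's theorem it is conjugate to $\xi_T$ under the $F$-points of $GL(L)\times SO(E_0)$. So we can choose $\theta$ and $\varphi$ with $\theta_T(1)\ne0$ and $\varphi_B(1)\ne0$.

**Nonvanishing of the integral.** The integrands in (5) now define a nonzero finite complex measure $\mu$ on two disjoint copies of $S(\mathbb A)\backslash H(\mathbb A)$. Map these copies to $\operatorname{Hom}(L,V)(\mathbb A)$ by $q(h)=\pm h^{-1}T$. The map $q$ is continuous, and it is injective by the proof of Lemma 2(c). So $(q_*\mu)(q(Y))=\mu(Y)$ for every compact $Y$. Hence $q_*\mu\ne0$, and its Fourier transform is nonzero.

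For $r\in R(\mathbb A)$ we have

$$(\rho(r)\theta)_{\pm T}(h)=\chi_{\pm h^{-1}T}(r)\,\theta_{\pm T}(h).$$

Thus replacing $\theta$ by $\rho(r)\theta$ turns (5) into $\overline{\chi_0(r)}$ times the Fourier transform of $q_*\mu$, evaluated at the image of $r$ in $(L\otimes V)(\mathbb A)$. This is nonzero for some $r$. ∎

## 6. The local theorem

Now let $F$ be a finite extension of $\mathbb Q_p$, with $p$ odd, containing the fourth roots of unity. Let $\Theta$ be the local theta representation. Subscripts denote twisted coinvariants.

**Theorem 3** (compare [L, Theorem 1.3]). *Let $\pi$ and $\sigma$ be irreducible admissible genuine representations of $\widetilde{SO}(V)$ and $\widetilde{SO}(W)$, with $\operatorname{Hom}(\Theta,\pi\otimes\sigma)\ne0$. If $\sigma_{U',\psi_A}\ne0$ for some generic $A$, then $\pi_{U,\psi_B}\ne0$ for some generic $B$.*

*Proof.* The hypotheses give a nonzero $H$-invariant functional on $\Theta_{R',\psi_A}\otimes\psi_A^{-1}\otimes\pi^\vee$. By Fourier transform on $R/R'$, this is the space of compactly supported sections of an $H$-equivariant sheaf on $\operatorname{Hom}(L,V)$, with stalks

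$$\Theta_{\xi_T}\otimes\psi_A^{-1}\otimes\pi^\vee.$$

The action of $H$ is algebraic. By localization and Frobenius reciprocity [BZ, 6.9, 6.15, 2.29], some stalk has a nonzero functional on which the stabilizer of $T$ acts by a modulus character. Unipotent elements of the stabilizer fix this functional.

By Lemma 1(a), $T$ is isotropic. By Lemmas 1(b) and 2(a), it is injective, so we may take it graded. Then $S\cong U$ acts trivially on $\Theta_{\xi_T}$, and therefore $(\pi^\vee)_{U,\psi_B}\ne0$. Since $-B$ is also generic, the next lemma completes the proof. ∎

**Lemma 3.** *If $B$ is generic and $(\pi^\vee)_{U,\psi_B}\ne0$, then $\pi_{U,\psi_{-B}}\ne0$.*

*Proof.* We use the compact subgroups of Rodier [R] and Mœglin–Waldspurger [MW]. Write $\mathfrak{so}(V)=\bigoplus\mathfrak g_j$. Let $\beta$ be the linear form supported on $\mathfrak g_1$ with $\psi_B=\psi\circ\beta\circ\log$. By genericity and $\mathfrak{sl}_2$-theory, the pairing $\beta([X,Y])$ on $\mathfrak g_j\times\mathfrak g_{1-j}$ has zero left kernel for $j\ge1$.

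Choose lattices $\Lambda_j\subset\mathfrak g_j$ for $j\le0$. For $j\ge1$, let $\Lambda_j$ be the lattice dual to $\Lambda_{1-j}$ under $\psi(\beta([X,Y]))$. With $\varpi$ a uniformizer, put

$$\Lambda(i)=\bigoplus_j\varpi^{i(1-2j)}\Lambda_j.$$

An element of the grading torus carries $\Lambda(i)$, $\Lambda(i+1)$ and $\beta$ to $\varpi^i\Lambda(0)$, $\varpi^i\Lambda(1)$ and $\varpi^{-2i}\beta$. So for large $i$, the Campbell–Hausdorff formula gives the following.

- The set $K_i=\exp\Lambda(i)$ is a pro-$p$ group, so it lifts uniquely to the cover. The function $\kappa_i=\psi\circ\beta\circ\log$ is a character of it.
- The group $K_{i+1}$ normalizes $K_i$, and conjugation by $\exp X\in K_{i+1}$ multiplies $\kappa_i(\exp Y)$ by $\psi(\beta([X,Y]))$.
- We have $K_i=K_i^+K_i^-$. Here the groups $K_i^+=K_i\cap U$ increase to $U$, and the groups $K_i^-=\exp\Lambda(i)_{\le0}\subset\ker\kappa_i$ decrease to $1$.

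Let $\tau$ be a smooth representation, and let $\epsilon_i$ be its projector onto the $(K_i,\kappa_i)$-eigenvectors. By the choice of lattices, no element of $K_{i+1}\smallsetminus K_i$ fixes $\kappa_i$. So $\epsilon_i\epsilon_{i+1}\epsilon_i$ is a positive multiple of $\epsilon_i$, and $\epsilon_{i+1}$ is injective on $\epsilon_i\tau$.

On $K_i^-$-fixed vectors, $\epsilon_i$ is the $\psi_B$-twisted average over $K_i^+$. Hence, for $0\ne w\in\epsilon_i\tau$ and $i'>i$, the twisted average of $w$ over $K_{i'}^+$ is $\epsilon_{i'}\cdots\epsilon_{i+1}w\ne0$. So $w$ has nonzero image in $\tau_{U,\psi_B}$ [BZ, 2.33]. Conversely, any $w\in\tau$ has the same image there as $\epsilon_iw$ once $i$ is large.

Thus $\tau_{U,\psi_B}\ne0$ if and only if $\kappa_i$ occurs in $\tau$ for all large $i$. Finally, $\kappa_i$ occurs in $\pi^\vee$ exactly when $\kappa_i^{-1}$ occurs in $\pi$, and $\kappa_i^{-1}$ is the character attached to $-B$. ∎
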